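\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\pf}{\noindent{\it Proof:\ }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
{\LARGE The range of validity of the classification of\\[4pt]
indefinite hyper-K\"ahler symmetric spaces}
\vskip 0.8cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\centerline{\bf Abstract}
The classification of hyper-K\"ahler symmetric spaces stated by Alekseevsky and Cort\'es is false in general: Kath and Olbrich found a counterexample of dimension $16$. We give a short elementary proof of the part which is true and show that this example is the only obstruction. A simply connected hyper-K\"ahler symmetric space is covered by the classification if and only if it contains no totally geodesic copy of the example, with either sign of the metric. Hence all spaces of signature $(4k,4l)$ are covered exactly when $kl=0$ or $k,l\le 2$. We prove the corresponding results for complex hyper-K\"ahler symmetric spaces as well.
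\end{quote}

\section{Introduction}

Recall that a pseudo-Riemannian symmetric space is hyper-K\"ahler if it carries parallel orthogonal complex structures $J_1,J_2,J_3=J_1J_2$. Alekseevsky and Cort\'es \cite{AC} encoded the curvature of such a space in a quartic $S\in S^4E$. Here $(E,\om)$ is a complex symplectic vector space with a compatible quaternionic structure $j$. The quartic is fixed by the real structure $\tau$ induced by $j$ and is annihilated by its own contractions $S_{x,y}\in{\rm sp}(E)$. Conversely, each such quartic defines a simply connected space $M_S$. Their main result \cite[Theorem 6]{AC} is the following assertion.

\begin{quote}
(AC) Every simply connected hyper-K\"ahler symmetric space without flat factor is isomorphic to some $M_S$ with $S\in(S^4E_+)^\tau$, where $E_+\cong\bH^m$ is a $j$-invariant Lagrangian subspace. The isomorphism classes correspond to the ${\rm GL}(m,\bH)$-orbits of quartics with support $E_+$. In particular, the holonomy is commutative and the signature is $(4m,4m)$.
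\end{quote}

{\bf This assertion is false, so it cannot be proved in the stated generality.} Kath and Olbrich \cite[Section 5]{KO1} constructed a space of signature $(4,12)$ without flat factor and with non-commutative holonomy, and they traced the contradiction to a sign mistake in \cite{AC}, see \cite[Section 4]{KO2}. We verify their example below. It gives two spaces $N_+$ and $N_-$, which differ by the sign of the metric.

It is also known that (AC) becomes true if commutativity of the holonomy is made a hypothesis; see \cite[Propositions 4.7, 4.9 and Theorem 4.2]{KO2}, where this version is credited to Alekseevsky and Cort\'es. The spaces of index $4$ were classified in \cite{KO1} by means of quadratic cohomology, and again by Bezvitnaya \cite{B} by means of holonomy algebras. The quartic of Kath and Olbrich reappears in the work of Koch and Lomel\'\i\ \cite[Theorem 1.6]{KL} on Hamiltonian flows with straight orbits.

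In this paper we determine exactly for which spaces the conclusion of (AC) holds. Our main result, Theorem \ref{realThm}, says that the following properties of a simply connected hyper-K\"ahler symmetric space $M$ are equivalent:
\begin{enumerate}
\item[(i)] $M$ has commutative holonomy;
\item[(ii)] up to a flat factor, $M$ is one of the spaces listed in (AC);
\item[(iii)] $M$ contains neither $N_+$ nor $N_-$ as an immersed totally geodesic hyper-K\"ahler submanifold.
\end{enumerate}
The theorem includes the parametrization by ${\rm GL}(m,\bH)$-orbits. It follows that (AC) is true as stated in dimension less than $16$, and that $N_\pm$ are the only exceptions in dimension $16$. We do not classify the exceptions of higher dimension.

The description by quartics is due to \cite{AC}, the example to \cite{KO1}, and the equivalence of (i) and (ii) is the known result just mentioned. All three are proved here from the beginning. To our knowledge the criterion (iii) is new, as are its consequences for signature $(8,8)$ and for complex spaces.

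The proof treats $S$ as a symmetric triple product on $E$, for which the invariance condition becomes the single identity $S_{x,x^3}=0$. If all cubes are $\om$-orthogonal, we are in the situation of (AC). If two cubes $x^3,y^3$ are not orthogonal, then $x$ and $y$ generate the example. Apart from Cartan's description of symmetric spaces by curvature tensors, only linear algebra is used. In particular we need no Levi decomposition, solvability theorem, induction on the dimension, de Rham--Wu theorem or cohomology.

\section{Symmetric spaces}

A {\bf curvature tensor} on a pseudo-Euclidean vector space $(V,g)$ is a linear map $R:\wedge^2V\to{\rm so}(V)$ which satisfies the first Bianchi identity. We use the following classical facts, see \cite[Chapters VI and XI]{KN}.

\begin{Prop}\label{cartanProp}
\begin{enumerate}
\item[(i)] A curvature tensor $R$ is the curvature at the base point of a simply connected symmetric space $M(V,R)$ if and only if $R(X,Y)\cdot R=0$ for all $X,Y\in V$. Linear isometries which respect the curvature tensors extend to isometries of these spaces.
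\item[(ii)] The holonomy group of $M(V,R)$ is connected, with Lie algebra $\gh={\rm span}\{R(X,Y)\}$. Parallel tensor fields correspond to $\gh$-invariant tensors on $V$.
\item[(iii)] If $V_0\subset V$ is nondegenerate and $R(V_0,V_0)V_0\subset V_0$, then the inclusion of $V_0$ is the differential of a totally geodesic isometric immersion $M(V_0,R|V_0)\to M(V,R)$.
\end{enumerate}
\end{Prop}

The same facts hold for complex symmetric spaces with holomorphic metric.

\section{Structure of hyper-K\"ahler symmetric spaces}

\subsection{Definitions}

All symmetric spaces below are simply connected. An {\bf isomorphism} of hyper-K\"ahler spaces is an isometry which preserves each $J_\alpha$. We say that $M$ {\bf contains} $N$ if there is a totally geodesic isometric immersion $N\to M$ which preserves each $J_\alpha$. Complex hyper-K\"ahler symmetric spaces are defined in the same way, with $g$ and $J_\alpha$ holomorphic. {\it Everything in this section applies to them if the quaternionic and real structures are omitted.}

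Let $(E,\om)$ be a complex symplectic vector space. A {\bf compatible quaternionic structure} is an antilinear map $j$ with $j^2=-1$ and $\om(jx,jy)=\overline{\om(x,y)}$. Then $\gamma(x,y)=\om(x,jy)$ is a Hermitian form, of some complex signature $(2k,2l)$. Fix such data $(H,\om_H,j_H)$ with $H=\bC^2$ and positive definite Hermitian form. The space
\[ V=(H\ot E)^\rho,\qquad \rho=j_H\ot j,\qquad g=\om_H\ot\om \]
has signature $(4k,4l)$, positive directions being counted first. It carries an orthogonal hypercomplex structure acting on the factor $H$. Every pseudo-Euclidean space with such a structure is of this form. Its automorphisms are the maps ${\rm Id}\ot A$, where $A\in{\rm Sp}(E)$ commutes with $j$. This is the usual formalism of \cite{Sa}.

Using $e\mapsto\om(e,\cdot)$, we regard $S\in S^4E$ as a symmetric $4$-linear form on $E$. It defines a totally symmetric {\bf triple product} $(xyz)=S_{x,y}z$ by
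\[ \om\big((xyz),w\big)=S(x,y,z,w). \]
We write $x^3=(xxx)$. For subspaces $X,Y,Z$, the symbols $(XYZ)$ and $S_{X,Y}$ denote linear spans. Note that $S_{E,E}\subset{\rm sp}(E)$.

The {\bf support} $\Sigma=\Sigma_S=(EEE)$ is spanned by the cubes, by polarization. Its orthogonal space is the {\bf kernel}
\[ K=\Sigma^\perp=\{e\in E\mid (eEE)=0\}. \]
For a subspace $F\subset E$ we have $S\in S^4F$ if and only if $\Sigma\subset F$.

We call $S$ {\bf real}, and write $\tau S=S$, if $j(xyz)=(jx\;jy\;jz)$. In that case $\Sigma$ and $K$ are $j$-invariant. We call $S$ {\bf admissible} if $A\cdot S=0$ for all $A\in S_{E,E}$. Equivalently, each such $A$ is a derivation of the triple product.

\subsection{Hyper-K\"ahler symmetric spaces and quartics}

\begin{Prop}[cf.\ {\cite[Theorem 1]{AC}}]\label{quarticProp}
The formula
\begin{equation}\label{curvEq}
R(h\ot x,h'\ot y)=-\om_H(h,h')\,{\rm Id}\ot S_{x,y}
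\end{equation}
defines a bijection $S\mapsto M_S=M(V,R)$ between isomorphism classes of data $(E,\om,j,S)$, with $S$ real and admissible, and isomorphism classes of hyper-K\"ahler symmetric spaces. The complexified holonomy algebra of $M_S$ is $S_{E,E}$.
\end{Prop}

\pf
By Proposition \ref{cartanProp} we must describe the curvature tensors which satisfy $R(X,Y)\cdot R=0$ and whose values commute with the $J_\alpha$. After complexification, the second condition says that the values lie in ${\rm Id}\ot{\rm sp}(E)$, which as a space of $2$-forms is $\om_H\ot S^2E^*$. By pair symmetry, $R$ therefore has the form (\ref{curvEq}) with $S\in S^2(S^2E^*)$.

Since $\dim H=2$, it suffices to test the Bianchi identity on triples $h\ot x$, $h'\ot y$, $h'\ot z$ with $\om_H(h,h')=1$. There it reads $S_{x,y}z=S_{x,z}y$, so it means that $S$ is totally symmetric. Finally, $R$ is real if and only if $S$ is real, and $({\rm Id}\ot A)\cdot R=0$ if and only if $A\cdot S=0$.
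\qed

\begin{Lem}\label{identityLem}
A quartic $S$ is admissible if and only if
\begin{equation}\label{basicEq}
S_{x,x^3}=0\quad\mbox{for all}\quad x\in E.
\end{equation}
\end{Lem}

\pf
For $A=S_{a,b}$ the symmetric form $A\cdot S$ is determined by its values
\[ (A\cdot S)(x,x,x,x)=-4\,\om(x^3,Ax)=4\,\om(Ax,x^3)=4\,S(x,x^3,a,b). \]
\qed

\subsection{Flat factors and Lagrangian subspaces}

\begin{Lem}\label{flatLem}
The space $M_S$ has no flat factor if and only if $K\subset\Sigma$. In general $M_S$ is the product of a flat hyper-K\"ahler space and a space defined by a quartic with support $\Sigma$ and kernel $K\cap\Sigma$.
\end{Lem}

\pf
The radical of $\om|K$ is $K\cap\Sigma$. A $j$-invariant complement $E^0$ to it in $K$ is therefore nondegenerate, and $E=E^0\oplus E^1$ with $E^1=(E^0)^\perp\supset\Sigma$. As $S$ vanishes whenever an argument lies in $E^0$, the space $M_S$ is the product of the flat space $(H\ot E^0)^\rho$ and $M_{S|E^1}$. The kernel of $S|E^1$ is $K\cap E^1=K\cap\Sigma$.

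If $K\not\subset\Sigma$, then $E^0\neq0$. If $K\subset\Sigma$, then $H\ot K$ is isotropic. It contains all vectors annihilated by the holonomy algebra, so there is no flat factor.
\qed

\begin{Lem}\label{orbitLem}
Let $E_+\subset E$ and $E'_+\subset E'$ be $j$-invariant Lagrangian subspaces. Two real admissible quartics $S\in S^4E_+$ and $S'\in S^4E'_+$ define isomorphic spaces if and only if some linear isomorphism $B:E_+\to E'_+$ commuting with $j$ maps $S$ to $S'$.
\end{Lem}

\pf
Choose a $j$-invariant complement $F$ to $E_+$, and define $\varphi:F\to E_+$ by $\om(\varphi f,f')=-\frac12\om(f,f')$. The graph of $\varphi$ is a $j$-invariant Lagrangian complement. Thus $E\cong E_+\oplus E_+^*$, and likewise for $E'$. Given $B$, the map $B\oplus(B^*)^{-1}$ preserves $\om$ and $j$ and sends $S$ to $S'$.

Conversely, an isomorphism of the data maps $\Sigma_S$ onto $\Sigma_{S'}$, and $\dim E_+=\dim E'_+$. Extend its restriction to $\Sigma_S$ to an isomorphism $B:E_+\to E'_+$ commuting with $j$. Since $S\in S^4\Sigma_S$, the map $B$ sends $S$ to $S'$.
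\qed

\section{Complex hyper-K\"ahler symmetric spaces}

\subsection{Commutative holonomy}

\begin{Prop}[cf.\ {\cite[Section 4]{KO2}}]\label{commProp}
The support of $S$ is isotropic if and only if $S$ is admissible and $S_{E,E}$ is commutative.
\end{Prop}

\pf
If $\Sigma\subset\Sigma^\perp=K$, then (\ref{basicEq}) holds and $S_{a,b}S_{x,y}=0$ for all $a,b,x,y$. Conversely, let $A\in S_{E,E}$. Commutativity gives $A(x^3)=AS_{x,x}x=S_{x,x}Ax$, whereas the derivation rule gives $A(x^3)=3S_{x,x}Ax$. Hence $A(x^3)=0$, that is, $\Sigma\subset K$.
\qed

\subsection{The example of Kath and Olbrich}

{\bf Example 1:} Let $U=\bC^2$ with basis $x,y$, and let $\delta$ be the alternating form with $\delta(x,y)=1$. We denote the symmetric product by $\vee$ and put $\hat u=u\vee u\vee u$. For $c=\pm1$ let
\[ E_c=U\oplus W\oplus P,\qquad W=S^3U,\qquad P=U^*. \]
Define $\om$ by declaring $U$ and $P$ isotropic, $W$ orthogonal to $U\oplus P$, and
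\begin{equation}\label{modelomEq}
\om(p,u)=p(u),\qquad \om(u_1\vee u_2\vee u_3,\hat v)=c\,\delta(u_1,v)\,\delta(u_2,v)\,\delta(u_3,v).
\end{equation}
Let $w_0,\dots,w_3$ be the basis $\hat x$, $x\vee x\vee y$, $x\vee y\vee y$, $\hat y$ of $W$. Up to skew-symmetry, its only nonzero pairings are $\om(w_0,w_3)=c$ and $\om(w_1,w_2)=-c/3$. So $\om$ is symplectic. Define a quartic $S=S_c$ by
\begin{equation}\label{modelSEq}
S(e,e,e,e)=4\,\om(\hat u,w),\qquad e=u+w+p.
\end{equation}

\begin{Prop}\label{exampleProp}
The quartic $S_c$ is admissible, its kernel $P$ is isotropic, and its support $W\oplus P$ is not. Thus it defines a space without flat factor and with non-commutative holonomy.
\end{Prop}

\pf
Write $e'=u'+w'+p'$ and $e''=u''+w''+p''$. Polarizing (\ref{modelSEq}) gives
\[ \om(e^3,e')=\om(\hat u,w')+3\,\om(u\vee u\vee u',w). \]
So $e^3-\hat u$ lies in $(W\oplus P)^\perp=P$. Since $e^3$ has no component in $U$, we get
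\[ S(e',e'',e,e^3)=\om(u'\vee u''\vee u,\hat u)=0 \]
from $\delta(u,u)=0$. This is (\ref{basicEq}).

Clearly $P\subset K$. If $e\in K$, then $\om(\hat u,w')=S(e,u,u,w')=0$ for all $w'\in W$, and $\om(\hat v,w)=S(e,v,v,v)=0$ for all $v\in U$. Hence $u=w=0$. So $K=P$ and $\Sigma=P^\perp=W\oplus P$. Now apply Lemma \ref{flatLem} and Proposition \ref{commProp}.
\qed

We denote by $N^{\bC}$ the complex space of dimension $16$ defined by $S_1$.

\medskip\noindent
{\bf Remark:} The example shows where the proof of \cite[Theorem 3]{AC} breaks down. That proof expands $S=\lambda p^4+p^3z+p^2B+pC+D$ in powers of a vector $p$ spanning an invariant line, and concludes that the contraction $D_z$ vanishes. (The vector $z$ is called $w_0$ there.) If $p_1,p_2\in P$ is the basis dual to $x,y$, then
\[ \tfrac14S_c=p_1^3w_0+3p_1^2p_2w_1+3p_1p_2^2w_2+p_2^3w_3. \]
For $p=p_1$ we have $z=4w_0$ and $D=4p_2^3w_3$, so $D_z\neq0$.

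\subsection{The subspace generated by two vectors}

Let $S\in S^4E$ be any admissible quartic, and suppose that $x,y\in E$ satisfy
\[ c:=\om(x^3,y^3)\neq0. \]
Then $x$ and $y$ are linearly independent. Put
\[ U={\rm span}\{x,y\},\qquad W=(UUU),\qquad P=(UUW),\qquad E_0=U+W+P, \]
and let $\delta$ be the alternating form on $U$ with $\delta(x,y)=1$.

\begin{Lem}\label{keyLem}
\begin{enumerate}
\item[(i)] There is a linear isomorphism $L:U\to P$ such that for all $a,b,u\in U$
\[ (a\,b\,u^3)=\delta(a,u)\delta(b,u)L(u),\qquad \om(L(u),a)=c\,\delta(a,u),\qquad \om(a^3,u^3)=c\,\delta(a,u)^3. \]
\item[(ii)] $(WWE_0)=(PE_0E_0)=0$. In particular $E_0$ is closed under the triple product.
\item[(iii)] $\om(P,W+P)=0$. The subspaces $W\cong S^3U$ and $E_0=U\oplus W\oplus P$ are nondegenerate.
\end{enumerate}
\end{Lem}

\pf
(i) For $u=sx+ty$, the identity (\ref{basicEq}) gives
\[ s\,(x\,x\,u^3)+t\,(x\,y\,u^3)=0,\qquad s\,(x\,y\,u^3)+t\,(y\,y\,u^3)=0. \]
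The three products are $E$-valued cubic forms in $s,t$. Hence $(x\,y\,u^3)$ is divisible by $s$ and by $t$, say $(x\,y\,u^3)=-stL(u)$ with $L$ linear. Then $(x\,x\,u^3)=t^2L(u)$ and $(y\,y\,u^3)=s^2L(u)$. This is the first formula, and it shows that $P=L(U)$.

Next, $\delta(a,u)^2\om(L(u),u)=S(a,a,u^3,u)=0$. So the bilinear form $\om(L(u),a)$ is alternating and equals $c'\delta(a,u)$ for a constant $c'$. It follows that
\[ \om(a^3,u^3)=\om\big((a\,a\,u^3),a\big)=c'\delta(a,u)^3. \]
Taking $a=x$ and $u=y$ we find $c'=c\neq0$. In particular $L$ is injective.

(ii) Let $u,v$ be any basis of $U$. By (\ref{basicEq}), $S_{u^3,v^3}$ annihilates $u$ and $v$, hence $U$. Applying the derivation $S_{u,v^3}$ to $u^3$ and using (\ref{basicEq}) again, we obtain
\[ 0=(u\,v^3\,u^3)=3\,\big(u\,u\,(u\,u\,v^3)\big)=3\,\delta(u,v)^2\,\big(u\,u\,L(v)\big). \]
Bases are dense in $U\times U$. Therefore $(WWU)=0$ and $(UUP)=0$.

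A derivation which annihilates $U$ annihilates $W$ and $P$ as well, hence $E_0$. Applied to $S_{W,W}$ and $S_{U,P}$, this gives $(WWE_0)=0$ and $(UPE_0)=0$. The last equation says that $S_{P,E_0}$ annihilates $U$, so $(PE_0E_0)=0$.

(iii) For $a,b\in U$, $w\in W$ and $e\in W+P$ we have $\om((a\,b\,w),e)=\om((a\,w\,e),b)=0$ by (ii). By (i), the surjection $S^3U\to W$, $\hat u\mapsto u^3$, pulls $\om$ back to the nondegenerate form in (\ref{modelomEq}). So it is an isomorphism and $W$ is nondegenerate. Also by (i), $\om$ pairs $P$ and $U$ nondegenerately.

Finally, let $u+w+p$ be orthogonal to $E_0$. Pairing successively with $P$, $W$ and $U$ gives $u=0$, $w=0$ and $p=0$. Thus the sum is direct and nondegenerate.
\qed

\begin{Prop}\label{normalProp}
If $c=\pm1$, then $E$ has a nondegenerate subspace which is closed under the triple product and which, with the restrictions of $\om$ and $S$, is isomorphic to $(E_c,\om,S_c)$.
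\end{Prop}

\pf
We first correct $x$ and $y$ so that $\om$ and $S$ vanish on $U$. Let $\theta:E\to W$ be the $\om$-orthogonal projection. For $u\in U$ put
\begin{equation}\label{shiftEq}
\tilde u=u-\tfrac14\theta u,\qquad u'=\tilde u+\lambda L(u),\qquad\mbox{where}\quad\lambda=\frac{\om(\tilde x,\tilde y)}{2c}.
\end{equation}
By Lemma \ref{keyLem},
\[ S(u',u',u',u')=\om(u^3,u)-\om(u^3,\theta u)=0,\qquad \om(x',y')=\om(\tilde x,\tilde y)-2\lambda c=0. \]
Moreover $(u')^3\in u^3+P$, so $\om((x')^3,(y')^3)=c$. Replacing $x,y$ by $x',y'$, we may assume that $\om|U=0$ and $S|U=0$. The second equation means $\om(W,U)=0$.

Now identify $W$ with $S^3U$ by $\hat u\mapsto u^3$, and $P$ with $U^*$ by $\om$. By Lemma \ref{keyLem}(i) and (iii), $\om|E_0$ is the form of Example 1. By Lemma \ref{keyLem}(ii), for $e=u+w+p$ we have $S(e,e,e,e)=4\,\om(u^3,w)$, which is (\ref{modelSEq}).
\qed

\subsection{Classification of complex hyper-K\"ahler symmetric spaces}

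\begin{Th}\label{cxThm}
For a complex hyper-K\"ahler symmetric space $M$ the following are equivalent:
\begin{enumerate}
\item[(i)] the holonomy group of $M$ is commutative;
\item[(ii)] $M$ is the product of a flat space and a space $M_S$, where the support of $S$ is a Lagrangian subspace $E_+$;
\item[(iii)] $M$ does not contain $N^{\bC}$.
\end{enumerate}
For $E_+\cong\bC^n$ Lagrangian, every $S\in S^4E_+$ is admissible. The resulting spaces are classified by the ${\rm GL}(n,\bC)$-orbits in $S^4E_+$, and those without flat factor are the ones with $\Sigma_S=E_+$.
\end{Th}

\pf
Let $\Sigma$ be the support of the quartic of $M$. By Proposition \ref{commProp}, (i) holds if and only if $\Sigma$ is isotropic. In that case the second factor in Lemma \ref{flatLem} has both support and kernel equal to $\Sigma$, so its support is Lagrangian. Thus (i) implies (ii). The converse also follows from Proposition \ref{commProp}.

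Suppose that $M$ contains $N^{\bC}$. By the Gauss equation, the curvature operators of $N^{\bC}$ are restrictions of curvature operators of $M$. They do not all commute, so (i) fails.

Conversely, suppose that (i) fails. Since $\Sigma$ is spanned by cubes, there are $x,y$ with $\om(x^3,y^3)\neq0$, and after scaling $x$ this number is $1$. Let $E_0$ be the subspace given by Proposition \ref{normalProp}. By (\ref{curvEq}), $V_0=H\ot E_0$ satisfies the hypotheses of Proposition \ref{cartanProp}(iii), so we obtain a totally geodesic isometric immersion $N^{\bC}\to M$. It preserves the $J_\alpha$ at the base point, hence everywhere, because they are parallel.

The remaining statements follow from Proposition \ref{commProp} and Lemmas \ref{flatLem} and \ref{orbitLem}.
\qed

\section{Classification of hyper-K\"ahler symmetric spaces}

We first put a quaternionic structure on Example 1. Define $j$ on $U$ by $jx=y$ and $jy=-x$, so that $\delta(ju,jv)=\overline{\delta(u,v)}$. Extend it to $W$ and $P$ by
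\[ j\hat u=\widehat{ju},\qquad (jp)(ju)=\overline{p(u)}. \]
Since $c$ is real, (\ref{modelomEq}) and (\ref{modelSEq}) show that $j$ is compatible with $\om$ and that $S_c$ is real. Let $N_+$ and $N_-$ be the real spaces defined by $S_1$ and $S_{-1}$.

The basis $w_0,\dots,w_3$ is $\gamma$-orthogonal, with squares $c,c/3,c/3,c$. On $W^\perp=U\oplus P$ the form $\gamma$ is neutral, since it vanishes on $U$. Together with Proposition \ref{exampleProp} this proves the following.

\begin{Prop}[Kath--Olbrich \cite{KO1}]\label{falseProp}
The spaces $N_+$ and $N_-$ have signatures $(12,4)$ and $(4,12)$, no flat factor, and non-commutative holonomy. In particular (AC) is false.
\end{Prop}

The product $N_+\times N_-$ shows that (AC) remains false if the signature is assumed to be neutral. The correct statement is as follows.

\begin{Th}\label{realThm}
For a simply connected hyper-K\"ahler symmetric space $M$ the following are equivalent:
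\begin{enumerate}
\item[(i)] the holonomy group of $M$ is commutative;
\item[(ii)] $M$ is the product of a flat space and a space $M_S$, where $S$ is real and its support is a $j$-invariant Lagrangian subspace $E_+$;
\item[(iii)] $M$ contains neither $N_+$ nor $N_-$.
\end{enumerate}
For $E_+\cong\bH^m$ Lagrangian and $j$-invariant, every $S\in(S^4E_+)^\tau$ defines a space $M_S$ of signature $(4m,4m)$. These spaces are classified by the ${\rm GL}(m,\bH)$-orbits in $(S^4E_+)^\tau$. The space $M_S$ has no flat factor if and only if $\Sigma_S=E_+$, which is also the condition for its complexification to have no flat factor.
\end{Th}

\pf
The support of a real quartic is $j$-invariant, and Lemmas \ref{flatLem} and \ref{orbitLem} were proved in the presence of $j$. So the equivalence of (i) and (ii), the implication (i)$\Rightarrow$(iii), and the statements on orbits and flat factors follow exactly as in Theorem \ref{cxThm}. The signature of $M_S$ is $(4m,4m)$ because $\gamma$ vanishes on the half-dimensional subspace $E_+$.

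It remains to show that (iii) fails if (i) fails. In that case the polynomial $\om(x^3,y^3)$ on $E\times E$ is not zero. The pairs $(x,jx)$ form a real form of $E\times E$, namely the fixed set of the antilinear involution $(x,y)\mapsto(-jy,jx)$. Hence we can choose $x$ and $y=jx$ with
\[ c=\om(x^3,y^3)=\gamma(x^3,x^3)\neq0. \]
This number is real, so after scaling $x$ we have $c=\pm1$.

We check that the proof of Proposition \ref{normalProp} respects $j$. The subspaces $U,W,P$ are $j$-invariant. Hence $\theta$ commutes with $j$, so $\tilde y=j\tilde x$, and the number $\lambda=\gamma(\tilde x,\tilde x)/2c$ in (\ref{shiftEq}) is real. Also
\[ jL(x)=j(y\,y\,x^3)=(x\,x\,y^3)=L(y). \]
Therefore $y'=jx'$. The identification of $W$ with $S^3U$ commutes with $j$ because $S$ is real. The identification of $P$ with $U^*$ does so because $j$ is compatible with $\om$.

Thus $(E_0,\om,j,S)\cong(E_c,\om,j,S_c)$. Proposition \ref{cartanProp}(iii), applied to $V_0=(H\ot E_0)^\rho$, now shows that $M$ contains $N_+$ or $N_-$.
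\qed

\section{Low dimensional hyper-K\"ahler symmetric spaces}

\subsection{Complex spaces of dimension $\le16$}

\begin{Cor}
Every complex hyper-K\"ahler symmetric space of dimension less than $16$ has the form in Theorem \ref{cxThm}(ii). In dimension $16$ the only exception is $N^{\bC}$. In particular, all admissible quartics on $E$ are supported in Lagrangian subspaces, as claimed in \cite[Theorem 3]{AC}, if and only if $\dim E\le6$.
\end{Cor}

\pf
The quartic of an exception has non-isotropic support, so by Proposition \ref{normalProp} the space $E$ contains a copy of the eight-dimensional space in Example 1. If $\dim E=8$, this copy is all of $E$. Products of $N^{\bC}$ with flat spaces give exceptions for every $\dim E\ge8$.
\qed

\subsection{Real spaces of dimension $\le16$}

\begin{Cor}
All hyper-K\"ahler symmetric spaces of signature $(4k,4l)$ have the form in Theorem \ref{realThm}(ii) if and only if $kl=0$ or $k,l\le2$. In particular (AC) is true in dimension less than $16$ and in signature $(8,8)$. In dimension $16$ the only exceptions are $N_+$ and $N_-$.
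\end{Cor}

\pf
By Theorem \ref{realThm}, the tangent space of an exception has a nondegenerate subspace of signature $(12,4)$ or $(4,12)$. This forces $k\ge3$, $l\ge1$ or $k\ge1$, $l\ge3$. Each of these signatures is realized by the product of $N_+$ or $N_-$ with a flat space. In dimension $16$ the subspace $E_0$ is all of $E$, so $M\cong N_\pm$ by Proposition \ref{quarticProp}.
\qed

For signatures $(4,12)$ and $(12,4)$ this agrees with the classification in index $4$ obtained in \cite{KO1}. It also confirms that $N_\pm$ are the example of that paper, taken with the two signs of the metric.

\end{document}
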